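\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\vk}{\varkappa}
\newcommand{\wt}{\widetilde}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\myRe}{\operatorname{Re}}
\newcommand{\myIm}{\operatorname{Im}}
\newcommand{\pv}{\operatorname{p.v.}}

\begin{document}

\title[Slowly decaying reflectionless potentials]{Inverse scattering for reflectionless Schr\"odinger operators with arbitrarily slowly decaying potentials}
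\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the bounded reflectionless potentials that vanish at $+\infty$, with no assumption on the rate of decay or on the behaviour at $-\infty$. Such a potential is determined by a norming measure built from modified Jost solutions, and we find exactly which measures occur. In particular, for every $p\in[1,\infty)$ the reflectionless potentials in $L_p(\bR)$ correspond bijectively to eigenvalues $-\vk_j^2$ with $\sum\vk_j^{2p-1}<\infty$ and arbitrary positive norming constants. The case $p=1$ of this last statement is the theorem of Hryniv, Melnyk and Mykytyuk.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the inverse scattering problem for reflectionless Schr\"odinger operators
\[
 T_q:=-\frac{d^2}{dx^2}+q(x)
\]
on the line. Its purpose is to remove the integrability assumption from the classification theorem of Hryniv, Melnyk and Mykytyuk~\cite{HMM} without putting any other rate of decay in its place.

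The classical reflectionless potentials are due to Kay and Moses~\cite{KM}:
\begin{equation}\label{eq:KM}
 q(x)=-2\frac{d^2}{dx^2}\log\det\Bigl(\delta_{jk}+\frac{m_jm_k\,e^{-(\vk_j+\vk_k)x}}{\vk_j+\vk_k}\Bigr)_{j,k=1}^n .
\end{equation}
Here $-\vk_j^2$ are the eigenvalues of $T_q$, and the norming constant $m_j$ is the inverse $L_2$-norm of the eigenfunction asymptotic to $e^{-\vk_jx}$ at $+\infty$. These potentials are the profiles of the multisoliton solutions of the Korteweg--de Vries (KdV) equation~\cite{GGKM}.

Lundina~\cite{Lun} and Marchenko~\cite{Mar} studied the locally uniform limits of such potentials, and Hur, McBride and Remling~\cite{HMR} gave a direct account of the resulting class in terms of Weyl functions. In that description the spectrum of $T_q$ is only implicit. Gesztesy, Karwowski and Zhao~\cite{GKZ} prescribed the spectrum by letting $n\to\infty$ in~\eqref{eq:KM} under the condition $\sum m_j^2/\vk_j<\infty$. Rybkin~\cite{Ryb1,Ryb2} replaced $\sum m_j^2\delta_{\vk_j}$ by a measure $\rho$ of bounded support with $\int d\rho(\vk)/\vk<\infty$. Other constructions with infinitely many eigenvalues were given in~\cite{Nov,DS}.

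For integrable potentials the problem was solved in~\cite{HMM}. The reflectionless potentials in $L_1(\bR)$ are in one-to-one correspondence with the summable strictly decreasing positive sequences $(\vk_j)$ and the arbitrary positive sequences $(m_j)$. A related interpolation problem for entire functions of exponential type zero had been solved by Eckhardt~\cite{Eck}. We also mention the recent preprints~\cite{Ryb3,L2} on the inverse scattering transform for the KdV equation with summable and with square integrable data; their results are not used here.

Beyond $L_1$, the objects on which~\cite{HMM} relies cease to exist. There is no solution asymptotic to $e^{-\vk x}$, and the Blaschke product with zeros $\vk_j$ diverges. We use modified Jost solutions instead. For $q\in L_2(\bR_+)$ they have the familiar WKB form (cf.~\cite{KS})
\begin{equation}\label{eq:WKB}
 e(x,\vk)\sim\exp\Bigl(-\vk x-\frac1{2\vk}\int_0^xq(y)\,dy\Bigr),\qquad x\to+\infty .
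\end{equation}
The negative part of the spectral resolution of $T_q$ is then described by a \emph{norming measure} $\rho$, which equals $\sum m_j^2\delta_{\vk_j}$ if the negative spectrum is discrete. In this case our main result, Theorem~\ref{thm:main}, says that $\rho$ determines $q$, and that a locally finite measure on $(0,\infty)$ with bounded support occurs if and only if
\[
 \int\prod_j\Bigl(\frac{\vk-t_j}{\vk+t_j}\,e^{2t_j/\vk}\Bigr)^2d\rho(\vk)<\infty
 \quad\text{for some } t_j>0\text{ with }\sum_j t_j^3<\infty .
\]

In general the normalisation depends on a weight $\omega$, and the theorem gives a bijection for each weight. The weight $\omega(t)=t^{2p-2}$ corresponds exactly to the potentials in $L_p(\bR_+)$, and every bounded reflectionless potential vanishing at $+\infty$ is covered by some weight. No decay is required at $-\infty$, so the negative spectrum need not be discrete. If it is discrete and the $\vk_j$ are themselves allowed as the zeros $t_j$, then the integral vanishes. This explains why the norming constants in~\cite{HMM} are unrestricted, and it extends that theorem to all $L_p(\bR)$ and to all sequences $\vk_j\downarrow0$ (Corollary~\ref{cor:line}).

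Both existence and uniqueness come from one comparison principle, Proposition~\ref{pro:comp}. Its proof integrates the difference of two phase functions against a rational function that changes sign at the same points. This device is modelled on the sign arguments used for the real Abel map in the theory of Hill's operator (cf.~\cite{MT}). From~\cite{HMM} we take the plan of passing through the half-line Dirichlet spectra and of approximating by classical potentials.

Two features of the integrable case are not recovered. The potential is obtained as a limit of potentials~\eqref{eq:KM}, not by a closed formula. Also, for non-constant $\omega$ the normalisation refers to the point $x=0$, so the KdV evolution of $\rho$ contains a flux through that point and is no longer linear.

The paper is organised as follows. Section~\ref{sec:prelim} collects facts on reflectionless potentials and introduces the weights. In Section~\ref{sec:data} we construct the spectral data and state the main theorem. The comparison principle, existence and uniqueness are proved in Sections~\ref{sec:comp}, \ref{sec:exist} and~\ref{sec:uniq}. Section~\ref{sec:KdV} treats the KdV equation, and the appendix contains an estimate for canonical products.

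\section{Preliminaries}\label{sec:prelim}

We write $\bR_+=(0,\infty)$ and consider the equation
\begin{equation}\label{eq:S}
 -y''+qy=-z^2y .
\end{equation}
Its solutions with initial data $(1,0)$ and $(0,1)$ at $x=0$ are denoted by $c(x,z)$ and $s(x,z)$.

\subsection{The Marchenko class}

A real locally integrable potential, in the limit point case at $\pm\infty$, is \emph{reflectionless} if its Weyl--Titchmarsh functions satisfy $m_+(\lambda+i0)=-\overline{m_-(\lambda+i0)}$ for a.e.\ $\lambda>0$. For $q\in L_1(\bR)$ this means that the reflection coefficient vanishes. Let $\cB_R$ be the set of reflectionless $q$ with $T_q\ge-R^2$, and let $\cB:=\bigcup_{R>0}\cB_R$. We use the following known facts.

\begin{proposition}[\cite{Lun,Mar,HMR}]\label{pro:M}
The functions in $\cB_R$ are smooth, their derivatives of each order are uniformly bounded, and $\cB_R$ is compact under uniform convergence on compact sets. For $q\in\cB_R$ and $x\in\bR$ there is a measure $\nu_x\ge0$ on $(-R,R)$ with $\int(R^2-t^2)^{-1}d\nu_x(t)\le1$ and the following property. If
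\[
 F_x(z):=z+\int\frac{d\nu_x(t)}{t-z},\qquad z\notin\bR,
\]
then
\[
 \psi(x,z):=\exp\Bigl(-\int_0^xF_y(z)\,dy\Bigr)=c(x,z)-F_0(z)s(x,z)
\]
solves~\eqref{eq:S} and is square integrable at $\pm\infty$ when $\pm\myRe z>0$. The measure $\nu_0$ determines $q$, and $\nu_x$ depends weakly continuously on $(q,x)$.
\end{proposition}

Thus $\cB$ is the set of bounded reflectionless potentials. Expanding the Riccati equation $F^2-\partial_xF=q+z^2$ at $z=\infty$ shows that the moments of $\nu_x$ are differential polynomials in $q$:
\begin{equation}\label{eq:moments}
 \int d\nu_x=-\frac q2,\qquad \int t\,d\nu_x=-\frac{q'}4,\qquad \int t^2d\nu_x=\frac{q^2-q''}8,\quad\dots
\end{equation}
In particular, $q\le0$.

The formula
\begin{equation}\label{eq:g}
 g(z)=\exp\int_0^R\frac{2t\,\zeta(t)\,dt}{z^2-t^2}=1+\int\frac{2t\,d\sigma(t)}{z^2-t^2}
\end{equation}
gives a one-to-one correspondence between measurable functions $\zeta:(0,R)\to[0,1]$ and measures $\sigma\ge0$ on $(0,R]$ with $\int 2t^{-1}d\sigma\le1$. Indeed, by the exponential and the additive Herglotz representations, both expressions describe those $g$ for which $1/g$ is a Herglotz function of $z^2$ that is analytic and positive on $\bR\setminus[0,R^2]$ and equals $1$ at infinity. As $z$ tends vertically to a point $a>0$,
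\begin{equation}\label{eq:limits}
 (z-a)g(z)\to\sigma(\{a\}),\qquad \frac{z-a}{g(z)}\to-w(a)\quad\text{for some }w(a)\ge0 .
\end{equation}

For $q\in\cB_R$ the function
\begin{equation}\label{eq:gx}
 g_x(z):=\frac{2z}{F_x(z)-F_x(-z)}=\Bigl(1+\int\frac{d\nu_x(t)}{t^2-z^2}\Bigr)^{-1}
\end{equation}
is of this form, and we denote its data by $\zeta_x$ and $\sigma_x$. Constancy of the Wronskian and expansion at infinity give
\begin{gather}
 g_x(z)=g_0(z)\psi(x,z)\psi(x,-z),\label{eq:gpsi}\\
 q(x)=-4\int t\,\zeta_x(t)\,dt=-4\int t\,d\sigma_x(t).\label{eq:trace}
\end{gather}
For $\myRe z>0$, the function $g_x(z)/2z$ is the diagonal of the kernel of $(T_q+z^2)^{-1}$. Hence $\sigma_x(I)$ is the value at $(x,x)$ of the kernel of the spectral projector of $T_q$ for the set $\{-t^2:t\in I\}$.

\subsection{Potentials vanishing at $+\infty$}

Let $T^+_{q,x}$ be the Dirichlet operator on $(x,\infty)$, and let $T_q^+:=T^+_{q,0}$. The negative spectrum of $T^+_{q,x}$ is $\{-t^2: t\in\bR_+\cap\supp\nu_x\}$.

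\begin{lemma}\label{lem:decay}
A potential $q\in\cB$ vanishes at $+\infty$ if and only if the negative spectrum of $T_q^+$ is discrete.
\end{lemma}

\begin{proof}
If $q$ vanishes at $+\infty$, discreteness is standard. If it does not, then some shifts $q(\cdot+x_n)$ with $x_n\to+\infty$ converge to a potential $q_\infty\le0$, $q_\infty\not\equiv0$. The quadratic form of $T_{q_\infty}$ is negative on some $\phi\in C_0^\infty(\bR)$. Disjointly supported shifts of $\phi$ then show that $T_q^+$ has negative essential spectrum.
\end{proof}

For such $q$ we denote the negative eigenvalues of $T^+_{q,x}$ by $-\mu_j(x)^2$, where $\mu_1(x)>\mu_2(x)>\dots>0$, and put $N_x(t):=\#\{j:\mu_j(x)>t\}$. The next lemma is a form of spectral averaging.

\begin{lemma}\label{lem:av}
Let $q\in\cB_R$ vanish at $+\infty$, and let $x<y$. Then the measure $\beta:=\int_x^y\nu_r\,dr$ is absolutely continuous. For $t>0$ its density equals $(N_x-N_y)(t)$ at the point $t$ and $(N_x-N_y+\zeta_x-\zeta_y)(t)$ at the point $-t$.
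\end{lemma}

\begin{proof}
We have
\[
 P(z):=e^{z(y-x)}\frac{\psi(y,z)}{\psi(x,z)}=\exp\int\frac{d\beta(t)}{z-t}.
\]
Near any point of $\bR_+$ there is a non-trivial multiple $f(\cdot,z)$ of $\psi(\cdot,z)$ that is analytic in $z$. The zeros of $f(x,\cdot)$ are the poles of $F_x=-f'(x,\cdot)/f(x,\cdot)$, so they are simple and lie at the points $\mu_j(x)$. Thus $P$ is meromorphic near $\bR_+$ and real on it, with simple poles at the $\mu_j(x)$ and simple zeros at the $\mu_j(y)$, common points cancelling. Stieltjes inversion for $\log P$ gives the claim on $\bR_+$.

By~\eqref{eq:gpsi}, $P(z)P(-z)=g_y(z)/g_x(z)$, that is,
\[
 \int\frac{2t\,d\beta(t)}{z^2-t^2}=\int_0^R\frac{2t(\zeta_y-\zeta_x)(t)}{z^2-t^2}\,dt .
\]
This gives the claim on the negative half-line.

Finally, for $k>0$,
\[
 \frac{\beta(\{0\})}k\le\int_x^y\myIm F_r(ik)\,dr .
\]
The right-hand side is the decrease of $\arg\psi(\cdot,ik)$ over $[x,y]$. It is bounded for $k\le1$, because by Sturm's theorem the solution $\myRe\psi(\cdot,ik)$ has a bounded number of zeros there. Hence $\beta(\{0\})=0$.
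\end{proof}

\subsection{Weights and canonical products}

\begin{definition}
A \emph{weight} is a real analytic non-decreasing function $\omega:\bR_+\to\bR_+$ such that $\omega'(t)=O(t^{-\gamma})$ as $t\to0$, for some $\gamma\in(0,1)$. We put $\omega(0):=\omega(0+)$ and
\[
 \Omega(t):=\int_0^t\omega(r)\,dr,\qquad W(t):=\frac1{t^\gamma\omega(t)} .
\]
\end{definition}

The main examples are $\omega(t)=t^{2p-2}$ with $p\ge1$. Weights can also vanish arbitrarily fast at $0$: take $\omega(t)=\int_0^t dr/h(1/r)$, where $h$ is a rapidly growing entire function with positive Taylor coefficients. Consequently, every sequence $t_j\downarrow0$ satisfies $\sum\Omega(t_j)<\infty$ for some weight.

Fix a weight. It is analytic and zero-free in a domain $U=\{\myRe z>0,\ |\myIm z|<\delta(\myRe z)\}$, where $\delta$ is a positive continuous function. The function
\[
 \theta(t,z):=\frac z{z^2-t^2}\Bigl(1-\frac{\omega(t)}{\omega(z)}\Bigr)
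\]
is continuous on $[0,\infty)\times U$ and analytic in $z$. For $t\in[0,R]$ and $\vk\in(0,R]$, the difference quotient of $\omega$ between $t$ and $\vk$ is at most a constant times that of $t^{1-\gamma}$, hence at most $C_R\vk^{-\gamma}$. Therefore
\begin{equation}\label{eq:theta}
 0\le\theta(t,\vk)\le C_RW(\vk).
\end{equation}

We define the elementary factors
\[
 b(z,\mu):=\frac{z-\mu}{z+\mu}\exp\Bigl(2\int_0^\mu\theta(t,z)\,dt\Bigr)
 =\exp\Bigl(-\frac{2z}{\omega(z)}\int_0^\mu\frac{\omega(t)\,dt}{z^2-t^2}\Bigr),
\]
the second expression being valid for $z\notin[0,\mu]$. An \emph{$\omega$-product} is a function
\[
 B(z)=\prod_jb(z,t_j),\qquad t_j>0,\quad\sum_j\Omega(t_j)<\infty .
\]
The sequence $(t_j)$ may be finite or empty and may contain repetitions. On compact subsets of $U$ we have $\log b(z,\mu)=O(\Omega(\mu))$ as $\mu\to0$, so $B$ is analytic in $U$ and its zeros are the $t_j$. In terms of the counting function $N(t)=\#\{j:t_j>t\}$, the summability condition reads $\int N\omega\,dt<\infty$. For $\omega\equiv1$ we obtain the Blaschke products of the right half-plane with positive zeros.

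\section{Spectral data of slowly decaying potentials}\label{sec:data}

\begin{definition}
The class $\cR_\omega$ consists of all $q\in\cB$ that vanish at $+\infty$ and satisfy $\sum_j\Omega(\mu_j(0))<\infty$.
\end{definition}

As noted above, every $q\in\cB$ vanishing at $+\infty$ belongs to some $\cR_\omega$.

\subsection{Modified Jost solutions}

By a \emph{pair} $(N,\zeta)$ we mean the counting function $N$ of an $\omega$-product $B$, together with a measurable function $\zeta:\bR_+\to[0,1]$ of bounded support. To a pair we attach $g$ and $\sigma$ by~\eqref{eq:g}, and the function
\begin{equation}\label{eq:E}
 E(z):=B(z)\exp\int\zeta(t)\Bigl(\theta(t,z)-\frac1{z+t}\Bigr)dt,\qquad z\in U .
\end{equation}
If $q\in\cR_\omega$, then Lemma~\ref{lem:av} shows that $N_x-N_0$ is integrable. Hence $(N_x,\zeta_x)$ is a pair for every $x$, and we write $B_x$ and $E_x$ for its functions. We also put
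\[
 \Theta(x,z):=\int\theta(|t|,z)\,d\nu_x(t).
\]

\begin{proposition}\label{pro:Jost}
For $q\in\cR_\omega$ and $z\in U$, equation~\eqref{eq:S} has a unique solution such that
\[
 e(x,z)=(1+o(1))\exp\Bigl(-zx+\int_0^x\Theta(y,z)\,dy\Bigr),\qquad x\to+\infty .
\]
It is analytic in $z$ and is given by
\begin{equation}\label{eq:Jost}
 e(x,z)=E_0(z)\psi(x,z)=E_x(z)\exp\Bigl(-zx+\int_0^x\Theta(y,z)\,dy\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
The poles of $F_0$ in $U$ are cancelled by the zeros of $E_0$. Hence $E_0\psi=E_0(c-F_0s)$ is analytic in $U$ and is a solution for every $z\in U$. For non-real $z$, Lemma~\ref{lem:av} gives
\begin{align*}
 \psi(x,z)\,e^{zx-\int_0^x\Theta\,dy}
 &=\exp\int_0^x\!\!\int\Bigl(\frac1{z-t}-\theta(|t|,z)\Bigr)d\nu_y(t)\,dy\\
 &=E_x(z)/E_0(z).
\end{align*}
This proves the second equality in~\eqref{eq:Jost}, which extends to real $z$ by continuity.

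As $x\to+\infty$, we have $N_x\le N_0$ and $\mu_1(x)\to0$, so $B_x\to1$. By~\eqref{eq:trace}, $\zeta_x\to0$ in $L_1$. Thus $E_x\to1$. Since $\Theta(y,z)\to0$, any solution with the stated asymptotics is square integrable at $+\infty$, and uniqueness follows.
\end{proof}

For $\omega(t)=t^{2n}$ with an integer $n\ge0$ we have $\theta(t,z)=\sum_{k=0}^{n-1}t^{2k}z^{-2k-1}$, so $\Theta$ is a differential polynomial in $q$. By~\eqref{eq:moments}, for $n=0,1,2$ it equals
\[
 0,\qquad -\frac q{2z},\qquad -\frac q{2z}+\frac{q^2-q''}{8z^3},
\]
respectively. Thus $\omega\equiv1$ gives the usual Jost solution, and $\omega(t)=t^2$ gives~\eqref{eq:WKB}.

\subsection{The norming measure}

We shall use the following observation. If $g$ is as in~\eqref{eq:g} and $f$ is analytic and zero-free near a compact interval $I\subset\bR_+$, then
\begin{equation}\label{eq:local}
 \frac{g(z)}{f(z)^2}-\int_I\frac{d\sigma(t)}{f(t)^2(z-t)}
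\end{equation}
extends analytically across the interior of $I$.

\begin{proposition}
For $q\in\cR_\omega$ there is a unique locally finite measure $\rho$ on $\bR_+$ such that
\begin{equation}\label{eq:rho}
 d\sigma_x(\vk)=e(x,\vk)^2\,d\rho(\vk)\qquad\text{for all }x\in\bR .
\end{equation}
\end{proposition}

\begin{proof}
Let $s(\cdot,y,z)$ be the solution of~\eqref{eq:S} with initial data $(0,1)$ at $y$. By~\eqref{eq:gpsi} and~\eqref{eq:Jost},
\[
 \frac{g_x(z)}{e(x,z)^2}-\frac{g_y(z)}{e(y,z)^2}=\frac{2z\,s(x,y,z)}{e(x,z)e(y,z)} .
\]
In view of~\eqref{eq:local}, the measures $e(x,\cdot)^{-2}\sigma_x$, defined on the open sets $\{e(x,\cdot)\ne0\}$, agree on overlaps. These sets cover $\bR_+$, which defines $\rho$. The zeros of $e(x,\cdot)$ are atoms of $\nu_x$. By~\eqref{eq:gx}, $g_x$ has vertical limit $0$ at these points, so $\sigma_x$ does not charge them. Hence~\eqref{eq:rho} holds on all of $\bR_+$.
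\end{proof}

We call $\rho$ the \emph{norming measure} of $q$. By the spectral meaning of $\sigma_x$, the negative spectrum of $T_q$ is $\{-\vk^2:\vk\in\supp\rho\}$. The atoms of $\rho$ correspond to the eigenvalues, and $\rho(\{\vk\})=m^2$, where
\[
 m:=\|e(\cdot,\vk)\|_{L_2(\bR)}^{-1}
\]
is the \emph{norming constant}.

\subsection{Power weights}

The measure $2t^{-1}d\sigma_x$ has mass at most $1$. Hence~\eqref{eq:trace} and Jensen's inequality give
\begin{equation}\label{eq:Jensen}
 |q(x)|^p\le2^{p+1}\int t^{2p-1}d\sigma_x(t),\qquad p\ge1 .
\end{equation}
In the other direction we have the Lieb--Thirring inequality~\cite{LT,Wei}: for real $q\in L_p(\bR)$, $p\ge1$, the negative eigenvalues $-\vk_j^2$ of $T_q$ satisfy
\begin{equation}\label{eq:LT}
 \sum_j\vk_j^{2p-1}\le C_p\int_\bR|q|^p\,dx .
\end{equation}

\begin{proposition}\label{pro:Lp}
Let $1\le p<\infty$ and $\omega(t)=t^{2p-2}$. Then
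\[
 \cR_\omega=\Bigl\{q\in\cB:\ \int_0^\infty|q|^p\,dx<\infty\Bigr\}.
\]
\end{proposition}

\begin{proof}
If the integral is finite, then $q$ vanishes at $+\infty$ by uniform continuity. The min-max principle and~\eqref{eq:LT}, applied to $q1_{\bR_+}$, give $\sum\mu_j(0)^{2p-1}<\infty$.

Conversely, let $q\in\cR_\omega\cap\cB_R$. Let $T'$ be $T_q$ decoupled by the Dirichlet condition at $0$. Fix $f\in C_0^\infty(-9,-1/4)$ with $0\le f\le1$ and $f=1$ on $[-4,-1]$. For $r>0$, the resolvents of $T_q/r^2$ and $T'/r^2$ at a non-real point $\lambda$ differ by an operator of rank one, hence of trace norm at most $2/|\myIm\lambda|$. By the Helffer--Sj\"ostrand formula~\cite[Ch.~2]{Dav}, the trace norm of $f(T_q/r^2)-f(T'/r^2)$ is bounded by a constant $C$ depending only on $f$. Taking the trace of the compression to $L_2(\bR_+)$, we get
\[
 \int_0^\infty\sigma_x([r,2r])\,dx\le N_0(r/2)+C .
\]
Multiply this by $r^{2p-1}$ and sum over $r=2^{-k}R$, $k\ge1$. The sum on the right is finite, and~\eqref{eq:Jensen} gives $q\in L_p(\bR_+)$.
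\end{proof}

\subsection{The main theorem}

Let $\cM_\omega$ be the set of locally finite measures $\rho\ge0$ on $\bR_+$ with bounded support such that
\begin{equation}\label{eq:adm}
 \int B(\vk)^2\,d\rho(\vk)<\infty\quad\text{for some $\omega$-product }B .
\end{equation}
We say that finitely supported measures $\rho_n\ge0$ \emph{approximate} $\rho$ if they are carried by a common interval $(0,R]$, converge to $\rho$ vaguely on $\bR_+$, and satisfy $\sup_n\int B^2d\rho_n<\infty$ for some $\omega$-product $B$. Every $\rho\in\cM_\omega$ can be approximated. It suffices to divide $[1/n,R]$ into intervals of length at most $1/n$ and to move the mass of each interval to a point of its closure where $B^2$ is minimal.

\begin{theorem}\label{thm:main}
For every weight $\omega$, the mapping $q\mapsto\rho$ is a bijection of $\cR_\omega$ onto $\cM_\omega$. If $\rho_n$ approximate $\rho$, then the corresponding potentials $q_n$ are classical and converge to $q$ uniformly on compact sets.
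\end{theorem}

The proof occupies the next three sections. We first record what the theorem says about potentials that decay in both directions.

\begin{corollary}\label{cor:line}
\textup{(i)} Let $\vk_1>\vk_2>\dots>0$ be a finite sequence or any sequence tending to zero, and let $\omega$ be a weight with $\sum\Omega(\vk_j)<\infty$. For arbitrary positive numbers $m_j$ there is exactly one reflectionless potential with negative spectrum $\{-\vk_j^2\}$ and norming constants $m_j$. It vanishes at $\pm\infty$.

\textup{(ii)} Let $1\le p<\infty$ and $\omega(t)=t^\alpha$ with $\alpha\ge2p-2$. Then $q\mapsto((\vk_j),(m_j))$ is a bijection of the set of reflectionless potentials in $L_p(\bR)$ onto the set of all finite or infinite sequences with
\[
 \vk_1>\vk_2>\dots>0,\qquad\sum_j\vk_j^{2p-1}<\infty,\qquad m_j>0 .
\]
\end{corollary}

\begin{proof}
(i) If $q\in\cB$ has this negative spectrum, then by the min-max principle $T_q^+$ has discrete negative spectrum and $\mu_j(0)\le\vk_j$. Lemma~\ref{lem:decay}, applied to $q(x)$ and to $q(-x)$, shows that $q$ vanishes at $\pm\infty$, and so $q\in\cR_\omega$. The measure $\sum m_j^2\delta_{\vk_j}$ satisfies~\eqref{eq:adm} with $B=\prod b(\cdot,\vk_j)$, so Theorem~\ref{thm:main} applies.

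(ii) A reflectionless $q\in L_p(\bR)$ lies in $\cB$ and satisfies~\eqref{eq:LT}. Conversely, for the potential given by~(i), inequality~\eqref{eq:Jensen} yields $\int_\bR|q|^p\le2^{p+1}\sum\vk_j^{2p-1}$.
\end{proof}

The bijection of~\cite{HMM} is the case $p=1$, $\alpha=0$ of part~(ii).

\section{A comparison principle}\label{sec:comp}

For a pair $(N,\zeta)$ we put $\Xi:=2N+\zeta$ and $X:=g/E^2$. By~\eqref{eq:g} and~\eqref{eq:E},
\begin{equation}\label{eq:X}
 X(z)=\exp\Bigl(\frac{2z}{\omega(z)}\int_0^\infty\frac{\Xi(t)\omega(t)}{z^2-t^2}\,dt\Bigr),\qquad z\in U\setminus\bR .
\end{equation}

\begin{proposition}\label{pro:comp}
Let $(N,\zeta)=(N_0,\zeta_0)$ be the pair of a potential $q\in\cR_\omega$, and let $(\wt N,\wt\zeta)$ be an arbitrary pair. Assume that, on the set $\{t>0:E(t)\wt E(t)\ne0\}$, the difference $\wt E^{-2}\wt\sigma-E^{-2}\sigma$ is a non-negative measure carried by a finite set. Then
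\begin{equation}\label{eq:comp}
 \int_0^\infty\frac{\Xi(t)\omega(t)}{t^2+k^2}\,dt\le\int_0^\infty\frac{\wt\Xi(t)\omega(t)}{t^2+k^2}\,dt,\qquad k>0 .
\end{equation}
\end{proposition}

\begin{proof}
Put $\xi:=\Xi-\wt\Xi$, $d:=N-\wt N$ and $\Delta:=\wt X-X$.

\smallskip
\emph{Step 1: the sign of $\xi$.} By~\eqref{eq:local}, $\Delta$ extends analytically across $\bR_+$ except at isolated points. Away from the zeros of $E\wt E$, its only singularities are simple poles with positive residues. Near a zero $a$ of $E\wt E$ we have $|\Delta(z)|\le C|\myIm z|^{-M}$ for some $M$. The mean value inequality for $\log|\Delta|$ on the disc of radius $|z-a|/2$ about $z$ then gives $|\Delta(z)|\le C'|z-a|^{-M}$. Thus $\Delta$ is meromorphic in $U$, and it is real on $\bR_+$ by symmetry. If $\Delta\equiv0$, then $\xi=0$ a.e.\ by~\eqref{eq:X}, so we assume $\Delta\not\equiv0$.

Fix $R'$ to the right of the supports of $\Xi$ and $\wt\Xi$, with $\Delta(R')\ne0$. Outside a locally finite subset of $\bR_+$, define the locally constant function
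\[
 \epsilon(t):=\begin{cases}
 \sign d(t),& t<R',\ d(t)\ne0,\\
 \sign\Delta(t),& t<R',\ d(t)=0,\\
 -1,& t>R'.
 \end{cases}
\]
We claim that $\epsilon\xi\ge0$ a.e. This is clear for $t>R'$, and also where $d\ne0$, because $|\zeta-\wt\zeta|\le1$. Where $d=0$, we have $\xi=\zeta-\wt\zeta$. For a.e.\ $t$, the boundary values $X(t+i0)$ and $\wt X(t+i0)=X(t+i0)+\Delta(t)$ are non-zero points of the closed lower half-plane with arguments $-\pi\zeta(t)$ and $-\pi\wt\zeta(t)$. Adding a positive number cannot increase the modulus of the argument, and adding a negative one cannot decrease it. This proves the claim.

Let $a_1>b_1>a_2>b_2>\dots$ be the points where $\epsilon$ changes sign, so that $\epsilon=1$ precisely on the intervals $(b_j,a_j)$. If this sequence is infinite, it tends to zero. If it ends with some $a_K$, we put $b_K:=0$.

\smallskip
\emph{Step 2: for every $a=a_j$,}
\begin{equation}\label{eq:ratio}
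 \lim_{\delta\to0+}\bigl|X(a+i\delta)/\wt X(a+i\delta)\bigr|\le1 .
\end{equation}
If $a=R'$, then $X(a)>0$ and $\Delta(a)>0$, which gives~\eqref{eq:ratio}. Let $a<R'$, and let $l\in\{0,1\}$ and $\tilde l\ge0$ be the orders of the zeros of $E$ and $\wt E$ at $a$. Since $\epsilon=1$ to the left of $a$ and $\epsilon=-1$ to the right,
\[
 d(a-)\ge0\ge d(a+),\qquad d(a-)-d(a+)=l-\tilde l .
\]
Hence $\tilde l\le l$, and $d$ vanishes on at least one side of $a$. On that side $\sign\Delta=\epsilon$, and therefore
\begin{equation}\label{eq:nopole}
 \text{$a$ is not a simple pole of $\Delta$ with positive residue.}
\end{equation}
In the rest of this step $z\to a$ vertically, and we use~\eqref{eq:limits}.

Suppose that $l=0$. Then $\tilde l=0$, and $d=0$ on both sides of $a$. By~\eqref{eq:nopole}, $\Delta$ is analytic at $a$. It passes there from positive to negative values, so $\Delta(a)=0$ and $\Delta'(a)\le0$. Consequently
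\[
 \frac{\wt X}X=1+\frac{\Delta}{z-a}\,E^2\,\frac{z-a}g\ \to\ 1-\Delta'(a)E(a)^2w(a)\ge1 .
\]

Suppose that $l=1$. Then $a$ is an atom of $\nu_0$, so $w(a)>0$ by~\eqref{eq:gx}, and
\[
 (z-a)X\to-r,\qquad r:=\bigl(w(a)E'(a)^2\bigr)^{-1}>0 .
\]
If $\tilde l=0$, then $(z-a)\Delta\to r+\wt\sigma(\{a\})\wt E(a)^{-2}>0$, contrary to~\eqref{eq:nopole}. Hence $\tilde l=1$ and
\[
 \frac1{(z-a)\wt X}\to-\tilde r,\qquad \tilde r:=\wt w(a)\wt E'(a)^2\ge0,
\]
so that $X/\wt X\to r\tilde r$. If $r\tilde r>1$, then $(z-a)\Delta\to r-1/\tilde r>0$, again contrary to~\eqref{eq:nopole}. This proves~\eqref{eq:ratio}.

\smallskip
\emph{Step 3: the integrals}
\[
 H_j:=\int_0^\infty\frac{\xi(t)\omega(t)}{a_j^2-t^2}\,dt
\]
\emph{converge absolutely and are non-positive.} The kernel in~\eqref{eq:X} is
\[
 \frac{2z\,\omega(t)}{\omega(z)(z^2-t^2)}=\frac1{z-t}+\frac1{z+t}-2\theta(t,z).
\]
Let $I$ be a small interval around $a=a_j$ on which $(a-t)\xi(t)\ge0$ a.e. For $z=a+i\delta$ and $\delta\downarrow0$, the real part of $\int_I\xi(t)(z-t)^{-1}dt$ increases to $\int_I|\xi(t)|\,|a-t|^{-1}dt$. All other contributions to $\log|X/\wt X|$ have finite limits by dominated convergence. Hence $\log|X/\wt X|$ tends to $2aH_j/\omega(a)\in(-\infty,+\infty]$, and the claim follows from~\eqref{eq:ratio}.

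\smallskip
\emph{Step 4.} The rational function
\[
 f_K(\lambda):=\prod_{j=1}^K\frac{\lambda-b_j^2}{\lambda-a_j^2}
\]
has positive residues $c_j$ at the points $a_j^2$, and
\[
 \frac{f_K(t^2)}{t^2+k^2}=\frac{f_K(-k^2)}{t^2+k^2}-\sum_{j=1}^K\frac{c_j}{(a_j^2+k^2)(a_j^2-t^2)} .
\]
We integrate this against $\xi\omega\,dt$ and use $H_j\le0$ to obtain
\[
 f_K(-k^2)\int_0^\infty\frac{\xi\omega\,dt}{t^2+k^2}\le\int_0^\infty\frac{f_K(t^2)\,\xi\omega\,dt}{t^2+k^2}.
\]
Telescoping gives $f_K(-k^2)\ge k^2/(k^2+R'^2)$. For $t>b_K$ the sign of $f_K(t^2)$ is $-\epsilon(t)$, so the integrand on the right is non-positive there. If there are exactly $K\ge0$ points $a_j$, it is non-positive everywhere. Otherwise we use $0<f_K(t^2)\le1$ for $t<b_K$ and bound the right-hand side by $k^{-2}\int_0^{b_K}|\xi|\omega\,dt$, which tends to zero as $K\to\infty$. In both cases~\eqref{eq:comp} follows.
\end{proof}

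\section{Potentials with a prescribed norming measure: existence}\label{sec:exist}

In this section we prove the following statement.

\begin{theorem}\label{thm:exist}
The norming measures of the potentials in $\cR_\omega$ form the set $\cM_\omega$. If $\rho_n$ approximate $\rho$, then they are norming measures of classical potentials $q_n$, and every limit point of $(q_n)$ belongs to $\cR_\omega$ and has norming measure $\rho$.
\end{theorem}

\subsection{Necessity of the condition}

Let $q\in\cR_\omega\cap\cB_R$. Its norming measure is carried by $(0,R]$. Since $\theta\ge0$, formula~\eqref{eq:E} gives $|E_0(\vk)|\ge|B_0(\vk)|\,\vk/(\vk+R)$. By~\eqref{eq:rho},
\[
 \int\vk^2B_0(\vk)^2\,d\rho(\vk)\le4R^2\sigma_0(\bR_+)<\infty .
\]
Lemma~\ref{lem:small} provides an $\omega$-product $B$ with $|B(\vk)|\le\vk$ on $(0,R]$. Then~\eqref{eq:adm} holds for the product $B_0B$.

\subsection{Finitely supported measures}

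Consider the potentials~\eqref{eq:KM} with fixed $\vk_j$, and write $m_j^{\rm cl}$ for the constants appearing there. These potentials belong to $\cR_\omega$, and their modified Jost solutions are the usual ones multiplied by $\exp\int_0^\infty\Theta\,dx$. Hence
\begin{equation}\label{eq:cl}
 \log m_j=\log m_j^{\rm cl}-\int_0^\infty\Theta(x,\vk_j)\,dx .
\end{equation}
We have $|\Theta(x,\vk_j)|\le C|q(x)|$ and $\|q\|_{L_1}=4\sum\vk_j$, and $q$ depends continuously in $L_1$ on the $m_k^{\rm cl}$. So the integrals in~\eqref{eq:cl} are bounded continuous functions of the vector $(\log m_k^{\rm cl})$. By Brouwer's theorem, a bounded continuous perturbation of the identity of $\bR^n$ is onto. Thus every finitely supported measure is the norming measure of a classical potential.

\subsection{Proof of Theorem~\ref{thm:exist}}

Let $\rho_n$ approximate $\rho$, and let $q_n\in\cB_R$ be classical potentials with these norming measures. In this subsection the index $n$ refers to $q_n$, and objects carrying no index $x$ are taken at $x=0$. Since $\cB_R$ is compact, it remains to identify the limit points of $(q_n)$.

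\smallskip
\emph{Step 1: a uniform bound.} By~\eqref{eq:theta}, there is $C_0$ such that $2\int_0^R\theta(t,\vk)\,dt\le C_0W(\vk)$ on $(0,R]$. Multiplying $B$ by a product from Lemma~\ref{lem:small}, we may assume that the measures
\[
 \wt\sigma_n:=B^2e^{C_0W}\rho_n\qquad\text{satisfy}\qquad\int2t^{-1}d\wt\sigma_n(t)\le1 .
\]
Let $\wt\zeta_n$ correspond to $\wt\sigma_n$ by~\eqref{eq:g}, and let $\wt N$ be the counting function of $B$. For the pair $(\wt N,\wt\zeta_n)$ we have $\wt E_n^2\le B^2e^{C_0W}$ on $(0,R]$. Hence $\wt E_n^{-2}\wt\sigma_n\ge\rho_n$ away from the zeros of $B$. Both measures are finitely supported, so Proposition~\ref{pro:comp} applies and gives
\begin{equation}\label{eq:tight}
 \sum_j\Omega\bigl(\min\{\mu_{j,n},k\}\bigr)=\int_0^kN_n\omega\,dt
 \le\int_0^\infty\frac{k^2\,\Xi_n\omega}{t^2+k^2}\,dt\le\eta(k),
\end{equation}
where
\[
 \eta(k):=\int_0^\infty\frac{k^2\,(2\wt N+1_{(0,R)})\,\omega}{t^2+k^2}\,dt .
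\]
The function $\eta$ is bounded, independent of $n$, and tends to zero as $k\to0$.

\smallskip
\emph{Step 2: passage to the limit.} Let $q_n\to q$ along a subsequence. Extend each finite sequence $(\mu_{j,n})_j$ by zeros, and pass to a further subsequence so that $\mu_{j,n}\to\mu_j^*\ge0$ for all $j$. By~\eqref{eq:tight}, for each $k$ only boundedly many $\mu_{j,n}$ exceed $k$, and the sum of $\Omega(\mu_{j,n})$ over the others is at most $\eta(k)$. Therefore $\sum\Omega(\mu_j^*)<\infty$ and
\[
 \prod_jb(z,\mu_{j,n})\to\prod_jb(z,\mu_j^*)
\]
locally uniformly in $U$.

By weak convergence, the restriction to $\bR_+$ of the measure $\nu$ of $q$ is carried by $\{\mu_j^*\}$. Hence $q\in\cR_\omega$ by Lemma~\ref{lem:decay}, and its numbers $\mu_j$ form a subsequence of $(\mu_j^*)$. Let $D$ be the $\omega$-product formed with the remaining positive $\mu_j^*$. Since $g_n\to g$, the functions $\zeta_n$ converge weakly to $\zeta$. Thus $E_n\to DE$ locally uniformly in $U$.

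Next, $F_n\to F$ locally uniformly in $U\setminus\{\mu_j^*\}$. The functions $E_nF_n$ are analytic in $U$, so by the maximum principle they converge locally uniformly in all of $U$. As $e_n=E_n(c_n-F_ns_n)$, we conclude that for every $x$
\begin{equation}\label{eq:conv}
 e_n(x,z)\to D(z)e(x,z),\qquad \partial_xe_n(x,z)\to D(z)\partial_xe(x,z)
\end{equation}
locally uniformly in $U$.

\smallskip
\emph{Step 3: $D\equiv1$.} Suppose that $D(\mu)=0$. Consider the standard identity
\[
 \int_0^\infty e_n(x,\vk)^2dx=\frac1{2\vk}\bigl(\partial_xe_n\,\partial_\vk e_n-e_n\,\partial_x\partial_\vk e_n\bigr)(0,\vk).
\]
By~\eqref{eq:conv}, the right-hand side converges locally uniformly to a continuous function that contains the factor $D^2$ and so vanishes at $\mu$. The masses of the $\rho_n$ near $\mu$ are uniformly bounded. Hence there is an open interval $I\ni\mu$ such that
\[
 \int_I\int_0^\infty e_n(x,\vk)^2\,dx\,d\rho_n(\vk)\le\tfrac12
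\]
for large $n$. Let $P_n$ be the spectral projector of $T_{q_n}$ for $\{-t^2:t\in I\}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:half}
 \|P_n\phi\|^2\le\tfrac12\|\phi\|^2\quad\text{for all $\phi$ supported in }[0,\infty).
\end{equation}

On the other hand, the number of indices $j$ with $\mu_j^*=\mu$ exceeds the dimension of $\ker(T_q^++\mu^2)$. The span of the corresponding eigenfunctions of $T_{q_n}^+$ therefore contains a unit vector $\phi_n$ orthogonal to this kernel. We have $\|(T^+_{q_n}+\mu^2)\phi_n\|\to0$, so the $\phi_n$ are bounded in $H^2(\bR_+)$. Every weak limit point lies in the kernel and is orthogonal to it, hence is zero. It follows that $\phi_n\to0$ in $H^1(0,1)$.

Take a smooth function $\chi$ equal to $0$ on $(-\infty,1/2]$ and to $1$ on $[1,\infty)$. Then $\|\chi\phi_n\|\to1$ and $\|(T_{q_n}+\mu^2)\chi\phi_n\|\to0$. Hence $\|P_n\chi\phi_n\|\to1$, which contradicts~\eqref{eq:half}. So $D$ has no zeros and is the empty product.

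\smallskip
\emph{Step 4.} For every $x$ we have $g_{x,n}\to g_x$, so $\sigma_{x,n}\to\sigma_x$ vaguely on $\bR_+$. By~\eqref{eq:conv}, also $\sigma_{x,n}=e_n(x,\cdot)^2\rho_n\to e(x,\cdot)^2\rho$. Thus $\rho$ is the norming measure of $q$. \qed

\section{Uniqueness from the norming measure}\label{sec:uniq}

\begin{theorem}\label{thm:uniq}
Two potentials in $\cR_\omega$ with the same norming measure coincide.
\end{theorem}

Together with Theorem~\ref{thm:exist} and the compactness of $\cB_R$, this proves Theorem~\ref{thm:main}.

\subsection{Proof of Theorem~\ref{thm:uniq}}

Let $q$ and $\tilde q$ have the norming measure $\rho$. Proposition~\ref{pro:comp} applies in both directions, so~\eqref{eq:comp} is an equality for all $k$. By uniqueness of the Stieltjes transform, $\Xi=\wt\Xi$ a.e. Since the counting functions are integer-valued and $|\zeta_0-\wt\zeta_0|\le1$, we get $N_0=\wt N_0$ and $\zeta_0=\wt\zeta_0$. Thus the two potentials have the same $\mu_j(0)$, the same $E_0$ and the same $g_0$.

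By~\eqref{eq:gx}, the measures $\nu_0$ and $\tilde\nu_0$ have the same image under $t\mapsto t^2$. On $\bR_+$ both are carried by $\{\mu_j(0)\}$. It remains to show that, for each $\mu=\mu_j(0)$, the measure $\rho$ determines how the known sum $v_++v_-$ splits into $v_\pm:=\nu_0(\{\pm\mu\})$. Here $v_+>0$. As $z\to\mu$ vertically,
\[
 (z-\mu)\psi(x,\pm z)\to\pm v_\pm s(x,\mu),\qquad\frac{g_0(z)}{z-\mu}\to-\frac{2\mu}{v_++v_-}.
\]
By~\eqref{eq:limits}, \eqref{eq:gpsi} and~\eqref{eq:Jost}, it follows that
\[
 \sigma_x(\{\mu\})=\frac{2\mu v_+v_-}{v_++v_-}\,s(x,\mu)^2,\qquad e(x,\mu)=E_0'(\mu)v_+s(x,\mu).
\]
Now~\eqref{eq:rho} gives
\[
 \rho(\{\mu\})=\frac{2\mu}{(v_++v_-)E_0'(\mu)^2}\cdot\frac{v_-}{v_+},
\]
which determines $v_-/v_+$. Hence $\nu_0=\tilde\nu_0$, and $q=\tilde q$ by Proposition~\ref{pro:M}. \qed

\subsection{Remarks on the range}

By Lemma~\ref{lem:small}, a measure of bounded support belongs to $\cM_\omega$ as soon as
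\[
 \int\exp\Bigl(-\frac A{\vk^\gamma\omega(\vk)}\Bigr)d\rho(\vk)<\infty
\]
for some $A>0$ and $\gamma<1$; note that the exponent $\gamma$ in the definition of a weight may be increased. In particular, \emph{every} locally finite measure on $\bR_+$ with bounded support is a norming measure for a suitable weight.

The value $\gamma=1$ is not allowed here. Indeed, an $\omega$-product with counting function $N$ satisfies
\begin{equation}\label{eq:pv}
 \log|B(\vk)|=-\frac{2\vk}{\omega(\vk)}\,\pv\int_0^\infty\frac{N(t)\omega(t)}{\vk^2-t^2}\,dt
\end{equation}
away from its zeros. For $\vk\in(r,2r)$ the contribution of $t>4r$ to $\log|B|$ is non-negative, while $\int_0^{4r}N\omega\,dt\to0$ as $r\to0$. By the weak type $(1,1)$ inequality for the Hilbert transform in the variable $\vk^2$, we have $\log|B(\vk)|\ge-o(1)/(\vk\omega(\vk))$ on at least half of $(r,2r)$. So for $A>0$ the measure $\exp\bigl(A/(\vk\omega(\vk))\bigr)d\vk$ on $(0,1)$ is not in $\cM_\omega$.

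For example, take $\omega(t)=t^{2p-2}$. Then $\exp(\vk^{-\alpha})\,d\vk$ on $(0,1)$ is the norming measure of a potential $q\in\cB$ with $q\in L_p(\bR_+)$ if and only if $\alpha<2p-1$.

\section{Slowly decaying soliton solutions of the KdV equation}\label{sec:KdV}

In this section $t$ denotes time, and $\nu_{x,t}$ is the measure $\nu_x$ of the potential $u(\cdot,t)$.

\begin{theorem}
Let $q\in\cR_\omega$ have norming measure $\rho$. The equation $u_t-6uu_x+u_{xxx}=0$ has a smooth bounded solution on $\bR^2$ such that $u(\cdot,0)=q$ and $u(\cdot,t)\in\cR_\omega$ for all $t$. The norming measure of $u(\cdot,t)$ is
\begin{equation}\label{eq:flow}
 d\rho_t(\vk)=\exp\Bigl(8\vk^3t+2\int_0^tJ(\tau,\vk)\,d\tau\Bigr)d\rho(\vk),
\end{equation}
where
\[
 J(\tau,\vk):=\int\theta(|r|,\vk)\bigl(2u(0,\tau)-4r^2\bigr)\,d\nu_{0,\tau}(r).
\]
\end{theorem}

For $\omega\equiv1$ we have $J=0$. For $\omega(r)=r^2$, formulae~\eqref{eq:moments} give $J=(u_{xx}-3u^2)(0,\tau)/2\vk$.

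\begin{proof}
First let $u$ be a multisoliton solution. Suitably normalised, its Weyl solutions satisfy the Lax equation $\psi_t=(2u-4z^2)\psi_x-u_x\psi$. For $F=-\psi_x/\psi$, this and~\eqref{eq:moments} give
\[
 \partial_tF=\partial_x\bigl[(2u-4z^2)F+u_x\bigr]=\partial_x\int\frac{2u-4r^2}{r-z}\,d\nu_{x,t}(r).
\]
Integrating in $x$ and $t$, we obtain
\[
 \int_0^\infty\!\!\int f\,d(\nu_{x,t}-\nu_{x,0})\,dx=-\int_0^t\!\!\int f(r)\bigl(2u(0,\tau)-4r^2\bigr)d\nu_{0,\tau}(r)\,d\tau
\]
for $f(r)=(r-z)^{-1}$, and by density for all continuous $f$. Take $f(r)=\theta(|r|,\vk)$. Then~\eqref{eq:flow} follows from~\eqref{eq:cl} and the classical law $m_j^{\rm cl}(t)=e^{4\vk_j^3t}m_j^{\rm cl}(0)$.

In the general case, let $\rho_n$ approximate $\rho$, and let $u_n$ be the multisoliton solutions with initial data $q_n$. All $u_n(\cdot,t)$ lie in one set $\cB_R$, so the derivatives of $u_n$ of each order are uniformly bounded. A subsequence therefore converges, locally uniformly with all derivatives, to a solution $u$, and $u(\cdot,0)=q$ by Theorem~\ref{thm:main}. Along this subsequence $J_n(\tau,\cdot)\to J(\tau,\cdot)$ locally uniformly, and $|J_n|\le CW$ by~\eqref{eq:theta}. In view of Lemma~\ref{lem:small}, for each $t$ the norming measures of $u_n(\cdot,t)$ approximate the measure~\eqref{eq:flow}. Theorem~\ref{thm:exist} completes the proof.
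\end{proof}

\appendix
\section{An auxiliary result on canonical products}

\begin{lemma}\label{lem:small}
For every $R>0$ and $A>0$ there is an $\omega$-product $B$ such that $|B(\vk)|\le e^{-AW(\vk)}$ for $0<\vk\le R$.
\end{lemma}

Since $W(\vk)\ge\vk^{-\gamma}/\omega(R)$, such products also absorb any constant and any negative power of $\vk$.

\begin{proof}
Let $L$ be a large number. Put $M:=LW$ on $(0,2R)$ and $M:=0$ on $[2R,\infty)$. The function $N:=\lfloor M\rfloor$ is non-increasing and $\int N\omega\,dt<\infty$, so it agrees a.e.\ with the counting function of an $\omega$-product $B$. We estimate the integral in~\eqref{eq:pv} at a point $\vk\le R$ that is not a zero of $B$. The constants below do not depend on $L$ or $\vk$.

First,
\[
 \pv\int_0^\infty\frac{M\omega\,dt}{\vk^2-t^2}\ge L\,\pv\int_0^\infty\frac{t^{-\gamma}dt}{\vk^2-t^2}=c_\gamma L\vk^{-1-\gamma},
\]
where $c_\gamma=\int_0^1(t^{-\gamma}-t^\gamma)(1-t^2)^{-1}dt>0$. We need an upper bound for the same integral with $M$ replaced by $v:=M-N\in[0,1)$.

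Let $\delta:=\eta\vk\omega(\vk)$, where $\eta>0$ is small. Both $\omega(t)$ and $t\omega'(t)$ are bounded on $(0,2R]$. Hence, for small $\eta$, we have $\delta\le\vk/2$ and $\frac12\le\omega(t)/\omega(\vk)\le2$ on $I:=[\vk-\delta,\vk+\delta]$. The region to the right of $I$ contributes a non-positive amount. The region to the left of $I$ contributes at most
\[
 \frac{\omega(\vk)}{2\vk}\log\frac2{\eta\,\omega(\vk)}\le\frac{C_\eta}\vk .
\]

On $I$, the function $h(t):=\omega(t)/(\vk+t)$ and the function $M$ satisfy
\[
 h\le\frac{C\omega(\vk)}\vk,\qquad|h'|\le\frac C{\vk^2},\qquad|M'|\le\frac{CL}{\vk^{1+\gamma}\omega(\vk)^2},
\]
with $C$ independent of $\eta$. Since $N$ is non-increasing, $v(\vk-r)-v(\vk+r)\le2r\sup_I|M'|$ for $0<r<\delta$. The contribution of $I$ is therefore
\begin{align*}
 \int_0^\delta\frac{(vh)(\vk-r)-(vh)(\vk+r)}r\,dr
 &\le2\delta\bigl(\sup_I|h'|+\sup_Ih\,\sup_I|M'|\bigr)\\
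 &\le C\eta\bigl(\vk^{-1}+L\vk^{-1-\gamma}\bigr).
\end{align*}
Choose $\eta$ so that $C\eta\le c_\gamma/4$. For all large $L$, the integral in~\eqref{eq:pv} is then at least $\frac12c_\gamma L\vk^{-1-\gamma}$. Thus $\log|B(\vk)|\le-c_\gamma LW(\vk)$, and the lemma follows.
\end{proof}

\end{document}
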